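# A SHORT PROOF OF STATIONARITY OF THE LAGRANGIAN VELOCITY OF A PASSIVE TRACER IN A COMPRESSIBLE ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

Komorowski and Krupa proved that a tracer diffusing in a steady random flow, with a finite dependence range and a dominant mean, has a stationary and ergodic Lagrangian velocity after an absolutely continuous change of measure. We derive this theorem, including its law of large numbers, from one inequality at deterministic times. The stationary law is the normalized lower limit of the time shifts of the original law. The argument uses no regeneration times, dispenses with one of the hypotheses and produces an equivalent measure.

**1. Introduction.** Consider a particle that is carried by a random flow and perturbed by molecular noise:

$$
d\mathbf x(t)=\mathbf u(\mathbf x(t))\,dt+\sqrt\kappa\,d\mathbf w(t),\qquad \mathbf x(0)=\mathbf 0. \tag{1.1}
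$$

The *Eulerian field* $\mathbf u$ is a spatially homogeneous random vector field on $\mathbb R^d$, and $\mathbf w$ is an independent standard Brownian motion. The velocity met by the particle, $V(t)=\mathbf u(\mathbf x(t))$, is the *Lagrangian process*. If the flow is compressible, $V$ need not be stationary. One then looks for an absolutely continuous change of measure that makes it stationary and ergodic, since such a measure identifies the limit of $\mathbf x(t)/t$.

We give a new proof of the following result of Komorowski and Krupa [6]. Its precise, slightly stronger form is Theorem 2.2.

THEOREM 1.1. *Let $\kappa>0$. Assume that $\mathbf u$ has bounded Lipschitz realizations and a finite dependence range, and that its mean exceeds its fluctuations. Then $V$ is stationary and ergodic under a probability measure $\mu$ that is absolutely continuous with respect to the original one. Under the original measure, $\mathbf x(t)/t\to\int\mathbf u(\mathbf 0)\,d\mu$ almost surely.*

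The proof in [6] adapts the regeneration times of Sznitman and Zerner [11]. It factorizes the filtration of the field, finds an invariant density for a transport operator, proves integrability of the regeneration time and then returns to continuous time. Shen [10] obtained an exact renewal structure for diffusions by coupling the path to auxiliary Bernoulli variables. Schmitz [9] used it to recover and extend the law of large numbers of [6]. That method also gives a central limit theorem, but it requires an enlarged probability space, several layers of stopping times and moment bounds.

For walks on a lattice, Rassoul-Agha [8] avoided regeneration. He took a weak limit of time averages of the environment seen from the walker and worked with its absolute continuity on half-spaces; see also [2] for dynamic environments. Absolute continuity on the whole space can fail in related lattice models [3].

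Our argument runs as follows. At any fixed time $t$, the particle is unlikely to be far behind its record in the direction of the mean flow. During the next unit of time the noise can carry it beyond that record by more than the dependence range, with a density bounded below independently of the field. If it does not retract far afterwards, its past and its future depend on independent half-spaces. This bounds the joint law of the past and future of $V$ from below by a product, uniformly in $t$ (Proposition 4.2).

Ignoring the past in this bound shows that the laws of $V(t+\cdot)$, $t\ge1$, have a common nonzero minorant. Their lower limit is therefore nonzero, and it is automatically shift invariant. Keeping the past gives ergodicity.

Several ingredients are borrowed. Separating past and future by a hyperplane is the idea behind [11]. Crossing the dependence range by means of an environment-independent minorant of the transition kernel is the idea of [10]; compare [4] for walks. Obtaining an invariant density from a lower bound goes back to Lasota and Yorke [7], whose theorem is applied in [6] to the transport operator. The fact that a finite subinvariant measure is invariant is classical, and is also used in [8]. What appears to be new is the use of these ideas at deterministic times and directly on the law of $V$. This removes the renewal structure, its moment estimates and the passage back to continuous time.

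No result of these papers is assumed. Apart from basic measure theory and stochastic calculus, the proof uses only Birkhoff's ergodic theorem.

**2. Notation and statement of the main result.** The process $\mathbf x(t/\kappa)$ solves (1.1) with the field $\mathbf u/\kappa$ and unit diffusivity, so we may take $\kappa=1$.

Let $\mathfrak X:=C([0,\infty);\mathbb R^d)$, with Borel $\sigma$-algebra $\mathcal M$, canonical filtration $(\mathcal M_t)$ and shifts $\theta_h\pi:=\pi(h+\cdot)$. Let $(\Omega,\mathcal V,\mathbb P)$ be a probability space, with expectation $\mathbb E$, on which a group $(T_{\mathbf x})_{\mathbf x\in\mathbb R^d}$ acts preserving $\mathbb P$. Given a random vector $\mathbf u$, put $\mathbf u(\mathbf x;\omega):=\mathbf u(T_{\mathbf x}\omega)$. For $H\subseteq\mathbb R^d$, let $\mathcal V(H)$ be the $\sigma$-algebra generated by $\mathbf u(\mathbf x)$, $\mathbf x\in H$. The hypotheses are as follows.

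(A) The mean $\mathbf v:=\mathbb E\mathbf u$ satisfies $\delta:=|\mathbf v|-\|\mathbf u-\mathbf v\|_{L^\infty}>0$.

(DR) There is $r_0>0$ such that $\mathcal V([|\mathbf x|\le r])$ and $\mathcal V([|\mathbf x|\ge r+r_0])$ are independent for every $r>0$.

(L) Every realization $\mathbf u(\cdot;\omega)$ is globally Lipschitz.

REMARK 2.1. Conditions (A) and (DR) are those of [6]. Condition (R) of that paper requires realizations of class $C^1$ with a deterministic $W^{1,\infty}$ bound, which implies (L). It also requires the finite-dimensional distributions of the field to have densities, which we do not need.

Set $\hat{\mathbf v}:=\mathbf v/|\mathbf v|$ and $K:=2|\mathbf v|$. By (A) and continuity, after discarding a translation invariant null set we have

$$
\hat{\mathbf v}\cdot\mathbf u(\mathbf x;\omega)\ge\delta,\qquad |\mathbf u(\mathbf x;\omega)|\le K\qquad\text{for all }\mathbf x,\omega. \tag{2.1}
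$$

Picard iteration solves (1.1) uniquely for every starting point, field and continuous path $\mathbf w$, and the solution is jointly measurable in these data. Let $Q_{\mathbf y,\omega}$ be its law on $\mathfrak X$ when it starts at $\mathbf y$, and let $\mathbf M_{\mathbf y,\omega}$ be the corresponding expectation. We omit $\mathbf y$ when it is $\mathbf 0$. For fixed $\omega$ these laws form a Markov family. On $\Omega\times\mathfrak X$ define

$$
P_0(d\omega,d\pi):=\mathbb P(d\omega)\,Q_\omega(d\pi),\qquad V(t;\omega,\pi):=\mathbf u(\pi(t);\omega).
$$

We regard $V$ as a random element of $\mathfrak X$. Under $Q_\omega$, the process

$$
\mathbf w_\omega(t):=\pi(t)-\int_0^tV(s)\,ds \tag{2.2}
$$

is a standard Brownian motion. The law of $(\pi-\mathbf y,V)$ under $Q_{\mathbf y,\omega}$ is the law of $(\pi,V)$ in the environment $T_{\mathbf y}\omega$ with starting point $\mathbf 0$. Hence

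$$
\mathbb E\,Q_{\mathbf y,\omega}[(\pi-\mathbf y,V)\in C]=P_0[(\pi,V)\in C],\qquad \mathbf y\in\mathbb R^d,\ C\in\mathcal M\otimes\mathcal M. \tag{2.3}
$$

THEOREM 2.2. *Assume* (A), (DR) *and* (L). *There is a probability measure $\mu$ on $\Omega\times\mathfrak X$, equivalent to $P_0$, under which $V$ is stationary and ergodic. Moreover,*

$$
\lim_{t\to\infty}\frac{\pi(t)}t=\int\mathbf u(\mathbf 0)\,d\mu,\qquad P_0\text{-a.s.} \tag{2.4}
$$

Ergodicity means that a set $A\in\mathcal M$ has measure $0$ or $1$ under the law of $V$ whenever $\theta_h^{-1}A=A$ modulo null sets for all $h\ge0$. This covers the formulation with images $\theta_hA$ in [6]. Indeed, if $\theta_hA=A$ modulo null sets, stationarity gives $A\subseteq\theta_h^{-1}(\theta_hA)=\theta_h^{-1}A$ modulo null sets, and $A$ and $\theta_h^{-1}A$ have the same measure.

**3. Retractions and other preliminaries.** We need three elementary facts, whose proofs are given in the Appendix. For $L>0$ and $t\ge0$, put

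$$
\begin{aligned}
D_L&:=[\pi:\ \hat{\mathbf v}\cdot(\pi(s)-\pi(0))\ge-L\text{ for all }s\ge0],\\
E_{L,t}&:=[\pi:\ \hat{\mathbf v}\cdot(\pi(t)-\pi(s))\ge-L\text{ for all }s\in[0,t]].
\end{aligned}
$$

On $D_L$ the particle never falls more than $L$ behind its starting level. On $E_{L,t}$ it is at most $L$ behind its record at time $t$.

LEMMA 3.1. *Both $P_0[D_L]$ and $P_0[E_{L,t}]$ are at least $1-e^{-2\delta L}$.*

The second fact is a simple case of the Gaussian lower bound for transition densities [1].

LEMMA 3.2. *There is a deterministic, strictly positive, integrable function $q$ on $\mathbb R^d$ such that, for all $\mathbf x$, $\omega$ and Borel $f\ge0$,*

$$
\mathbf M_{\mathbf x,\omega}f(\pi(1))\ge\int q(\mathbf y-\mathbf x)f(\mathbf y)\,d\mathbf y .
$$

The third concerns the half-spaces $H_a^-:=[\hat{\mathbf v}\cdot\mathbf x\le a]$ and $H_a^+:=[\hat{\mathbf v}\cdot\mathbf x\ge a]$.

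LEMMA 3.3. (i) *Let $H$ be a closed half-space, and let $I=[0,t]$ or $I=[0,\infty)$. Let $\Phi\ge0$ be a Borel function of the restriction of $(\pi,V)$ to $I$ that vanishes unless $\pi(I)\subseteq H$. Then $\omega\mapsto\mathbf M_{\mathbf y,\omega}\Phi$ is $\mathcal V(H)$-measurable for every $\mathbf y$.*

(ii) *For every $a\in\mathbb R$, the $\sigma$-algebras $\mathcal V(H_a^-)$ and $\mathcal V(H^+_{a+r_0+1})$ are independent.*

**4. The shifted laws and their properties.** Define measures on $\mathfrak X$ by

$$
\nu(A):=P_0[V\in A],\qquad \nu_t:=\nu\circ\theta_t^{-1},\qquad \lambda_L(A):=P_0[V\in A,\ D_L].
$$

By Lemma 3.1, $\lambda_L(A)\uparrow\nu(A)$ as $L\to\infty$, for every $A\in\mathcal M$.

LEMMA 4.1. *For every $t>0$ we have $\nu_t\ll\nu$.*

PROOF. Let $\nu(A)=0$. By (2.3) and Fubini's theorem, for almost every $\omega$ we have $Q_{\mathbf y,\omega}[V\in A]=0$ for Lebesgue almost every $\mathbf y$. The drift is bounded, so by Girsanov's theorem $\pi(t)$ has a Lebesgue density under $Q_\omega$. The Markov property now gives

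$$
\nu_t(A)=\mathbb E\,\mathbf M_\omega\big[Q_{\pi(t),\omega}[V\in A]\big]=0.\qquad\square
$$

The next inequality is the main step.

PROPOSITION 4.2. *For each $L>0$ there is $c_L>0$ such that, for all $t\ge0$, $B\in\mathcal M_t$ and $A\in\mathcal M$,*

$$
\nu(B\cap\theta_{t+1}^{-1}A)\ge c_L\,\big(\nu(B)-e^{-2\delta L}\big)\,\lambda_L(A). \tag{4.1}
$$

PROOF. Let $q_L$ equal $q$ on $H^+_{2L+r_0+1}$ and zero elsewhere, and set $c_L:=\int q_L>0$. Define

$$
\begin{aligned}
F(\mathbf y,\omega)&:=\mathbf M_\omega\big[\mathbf 1_B(V)\,\mathbf 1_{E_{L,t}}(\pi)\,q_L(\mathbf y-\pi(t))\big],\\
G(\mathbf y,\omega)&:=Q_{\mathbf y,\omega}[V\in A,\ D_L].
\end{aligned}
$$

The Markov property at times $t+1$ and $t$, followed by Lemma 3.2, gives

$$
\begin{aligned}
Q_\omega[V\in B,\ \theta_{t+1}V\in A]
&\ge\mathbf M_\omega\big[\mathbf 1_B(V)\,\mathbf 1_{E_{L,t}}(\pi)\,\mathbf M_{\pi(t),\omega}[G(\pi(1),\omega)]\big]\\
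&\ge\int F(\mathbf y,\omega)\,G(\mathbf y,\omega)\,d\mathbf y .
\end{aligned}\tag{4.2}
$$

Fix $\mathbf y$ and put $a:=\hat{\mathbf v}\cdot\mathbf y-L-r_0-1$. A path that contributes to $F(\mathbf y,\omega)$ satisfies

$$
\hat{\mathbf v}\cdot\pi(s)\le\hat{\mathbf v}\cdot\pi(t)+L\le a,\qquad 0\le s\le t.
$$

A path that contributes to $G(\mathbf y,\omega)$ satisfies

$$
\hat{\mathbf v}\cdot\pi(s)\ge\hat{\mathbf v}\cdot\mathbf y-L=a+r_0+1,\qquad s\ge0.
$$

By Lemma 3.3, the random variables $F(\mathbf y,\cdot)$ and $G(\mathbf y,\cdot)$ are therefore independent. By (2.3), $\mathbb EG(\mathbf y,\cdot)=\lambda_L(A)$ for every $\mathbf y$. Taking expectations in (4.2), we obtain

$$
\nu(B\cap\theta_{t+1}^{-1}A)\ge\lambda_L(A)\int\mathbb EF(\mathbf y,\cdot)\,d\mathbf y
=\lambda_L(A)\,c_L\,P_0[V\in B,\ E_{L,t}].
$$

The last probability is at least $\nu(B)-e^{-2\delta L}$, by Lemma 3.1. $\square$

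**5. Construction of the invariant measure.**

PROPOSITION 5.1. *There is a probability measure $\nu_*$ on $\mathfrak X$ that is equivalent to $\nu$ and invariant under every $\theta_h$, $h\ge0$.*

PROOF. For $s\ge1$, let $\alpha_s$ be the largest measure satisfying $\alpha_s\le\nu_t$ for all $t\ge s$. It exists by Lemma 4.1: its density with respect to $\nu$ is the essential infimum of the family $(d\nu_t/d\nu)_{t\ge s}$. As $s\to\infty$, these measures increase to a measure $\alpha\ll\nu$ of mass at most $1$.

Taking $B=\mathfrak X$ in (4.1) gives $\nu_t\ge c_L(1-e^{-2\delta L})\lambda_L$ for all $t\ge1$. Consequently,

$$
\alpha\ge c_L(1-e^{-2\delta L})\,\lambda_L\qquad\text{for every }L>0.
$$

If $\alpha(A)=0$, it follows that $\nu(A)=\lim_L\lambda_L(A)=0$. Thus $\alpha$ is equivalent to $\nu$, and in particular nonzero.

Fix $h\ge0$. For all $t\ge s$ we have $\alpha_s\circ\theta_h^{-1}\le\nu_t\circ\theta_h^{-1}=\nu_{t+h}$. The maximality of $\alpha_{s+h}$ yields

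$$
\alpha_s\circ\theta_h^{-1}\le\alpha_{s+h}\le\alpha .
$$

Letting $s\to\infty$ gives $\alpha\circ\theta_h^{-1}\le\alpha$. The two sides have the same finite mass, so they are equal. Take $\nu_*:=\alpha/\alpha(\mathfrak X)$. $\square$

Let $h_*:=d\nu_*/d\nu$, and define

$$
\mu(d\omega,d\pi):=h_*(V(\cdot;\omega,\pi))\,P_0(d\omega,d\pi). \tag{5.1}
$$

Since $h_*>0$ $\nu$-a.s., $\mu$ is a probability measure equivalent to $P_0$. The law of $V$ under $\mu$ is $\nu_*$, so $V$ is stationary.

PROPOSITION 5.2. *The measure $\nu_*$ is ergodic for $\theta_1$. In particular, $V$ is ergodic under $\mu$.*

PROOF. Suppose that $\theta_1^{-1}A=A$ modulo $\nu_*$. Then $\theta_{n+1}^{-1}A=A$ modulo $\nu_*$, and hence modulo $\nu$, for every integer $n\ge0$. Since $\bigcup_n\mathcal M_n$ generates $\mathcal M$, we can choose $B_n\in\mathcal M_n$ with $\nu(B_n\triangle A^c)\to0$. By (4.1),

$$
0=\lim_{n\to\infty}\nu(B_n\cap A)=\lim_{n\to\infty}\nu(B_n\cap\theta_{n+1}^{-1}A)\ge c_L\big(\nu(A^c)-e^{-2\delta L}\big)\lambda_L(A).
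$$

Divide by $c_L$ and let $L\to\infty$. This gives $\nu(A^c)\nu(A)=0$, so $\nu_*(A)\in\{0,1\}$. $\square$

**6. Proof of the law of large numbers.** By Propositions 5.1 and 5.2, the bounded sequence $\int_n^{n+1}V(s)\,ds$, $n\ge0$, is stationary and ergodic under $\mu$. Its mean is $\int V(0)\,d\mu=\int\mathbf u(\mathbf 0)\,d\mu$. Birkhoff's theorem and the bound $|V|\le K$ give

$$
\lim_{t\to\infty}\frac1t\int_0^tV(s)\,ds=\int\mathbf u(\mathbf 0)\,d\mu,\qquad\mu\text{-a.s.}
$$

The same holds $P_0$-a.s., because the two measures are equivalent. Since $\mathbf w_\omega(t)/t\to\mathbf 0$ $P_0$-a.s., (2.2) implies (2.4). This completes the proof of Theorem 2.2. $\square$

## APPENDIX

**Proofs of Lemmas 3.1–3.3.**

**A.1. Proof of Lemma 3.1.** Fix $\omega$. Under $Q_\omega$, the process $\beta:=\hat{\mathbf v}\cdot\mathbf w_\omega$ is a one-dimensional Brownian motion. By (2.1) and (2.2),

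$$
\hat{\mathbf v}\cdot(\pi(t)-\pi(s))\ge\beta(t)-\beta(s)+\delta(t-s),\qquad 0\le s\le t.
$$

The maximal inequality for the martingale $\exp\{-2\delta(\beta(r)+\delta r)\}$ shows that $\inf_{r\ge0}(\beta(r)+\delta r)<-L$ has probability at most $e^{-2\delta L}$. This proves the bound for $D_L$. For $E_{L,t}$, apply the same estimate to the Brownian motion $r\mapsto\beta(t)-\beta(t-r)$, $0\le r\le t$. Finally, average over $\omega$. $\square$

**A.2. Proof of Lemma 3.2.** Let $g_\sigma$ be the centered Gaussian density with covariance $\sigma$ times the identity. For $0<t\le1$, put

$$
\sigma(t):=t-\tfrac23t^{3/2}\ge\tfrac t3,\qquad b:=3d+K^2,\qquad \phi(t,\mathbf x):=e^{-b\sqrt t}g_{\sigma(t)}(\mathbf x).
$$

With $\rho:=|\mathbf x|/\sigma(t)$, we have

$$
|\nabla\phi|=\rho\phi,\qquad \Delta\phi=\Big(\rho^2-\frac d{\sigma(t)}\Big)\phi,\qquad \partial_t\phi=\frac{1-\sqrt t}2\,\Delta\phi-\frac b{2\sqrt t}\,\phi .
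$$

Therefore

$$
\tfrac12\Delta\phi-K|\nabla\phi|-\partial_t\phi
\ge\Big[\frac{\sqrt t}2\Big(\rho^2-\frac{3d}t\Big)-K\rho+\frac b{2\sqrt t}\Big]\phi
=\frac{(\sqrt t\,\rho-K)^2}{2\sqrt t}\,\phi\ge0. \tag{A.1}
$$

It suffices to treat continuous $f\ge0$ with compact support. The convolution $\psi(t,\cdot):=\phi(t,\cdot)*f$ is bounded, is smooth for $t>0$, and tends to $f$ uniformly as $t\downarrow0$. Since $|\nabla\psi|\le|\nabla\phi|*f$, (2.1) and (A.1) give

$$
\tfrac12\Delta\psi+\mathbf u\cdot\nabla\psi-\partial_t\psi\ge0 .
$$

By Itô's formula, $\psi(1-t,\pi(t))$, $0\le t<1$, is a bounded submartingale under $Q_{\mathbf x,\omega}$. Letting $t\uparrow1$ yields $\mathbf M_{\mathbf x,\omega}f(\pi(1))\ge\psi(1,\mathbf x)$. This is the claim, with $q:=e^{-b}g_{1/3}$. $\square$

**A.3. Proof of Lemma 3.3.** (i) Let $p$ be the nearest-point projection onto $H$, and put $\mathbf u^H:=\mathbf u\circ p$. This field is Lipschitz, is $\mathcal V(H)$-measurable and agrees with $\mathbf u$ on $H$. Solve (1.1) from $\mathbf y$ with each of the two fields and the same path $\mathbf w$.

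If either solution stays in $H$ during $I$, it solves both equations on $I$. The two solutions then coincide on $I$, and so do their Lagrangian velocities. Otherwise $\Phi$ vanishes for both. Thus $\Phi$ is unchanged when $\mathbf u$ is replaced by $\mathbf u^H$. By Picard iteration, it is therefore jointly measurable in $(\omega,\mathbf w)$ when $\Omega$ carries the $\sigma$-algebra $\mathcal V(H)$. Integration over $\mathbf w$ proves (i).

(ii) Let $S$ be a finite subset of $H_a^-$, and put $\mathbf z_r:=(a+1-r)\hat{\mathbf v}$. For $\mathbf x\in S$, as $r\to\infty$,

$$
|\mathbf x-\mathbf z_r|-r\longrightarrow\hat{\mathbf v}\cdot\mathbf x-a-1\le-1 .
$$

Hence, for large $r$, the set $S$ lies in the ball of radius $r$ about $\mathbf z_r$. Every $\mathbf x\in H^+_{a+r_0+1}$ satisfies $|\mathbf x-\mathbf z_r|\ge\hat{\mathbf v}\cdot(\mathbf x-\mathbf z_r)\ge r+r_0$. By (DR) and homogeneity, $\mathcal V(S)$ is independent of $\mathcal V(H^+_{a+r_0+1})$. The union of the $\sigma$-algebras $\mathcal V(S)$ is an algebra generating $\mathcal V(H_a^-)$, which proves (ii). $\square$

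## REFERENCES

[1] ARONSON, D. G. (1968). Non-negative solutions of linear parabolic equations. *Ann. Scuola Norm. Sup. Pisa (3)* **22** 607–694.

[2] BETHUELSEN, S. A. and VÖLLERING, F. (2016). Absolute continuity and weak uniform mixing of random walk in dynamic random environment. arXiv:1601.07710.

[3] BOLTHAUSEN, E. and SZNITMAN, A.-S. (2002). On the static and dynamic points of view for certain random walks in random environment. *Methods Appl. Anal.* **9** 345–375.

[4] COMETS, F. and ZEITOUNI, O. (2004). A law of large numbers for random walks in random mixing environments. *Ann. Probab.* **32** 880–914.

[5] KARATZAS, I. and SHREVE, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York. (General reference for the stochastic calculus used above.)

[6] KOMOROWSKI, T. and KRUPA, G. (2004). On stationarity of Lagrangian observations of passive tracer velocity in a compressible environment. *Ann. Appl. Probab.* **14** 1666–1697. arXiv:math/0503534.

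[7] LASOTA, A. and YORKE, J. A. (1982). Exact dynamical systems and the Frobenius–Perron operator. *Trans. Amer. Math. Soc.* **273** 375–384.

[8] RASSOUL-AGHA, F. (2003). The point of view of the particle on the law of large numbers for random walks in a mixing random environment. *Ann. Probab.* **31** 1441–1463.

[9] SCHMITZ, T. (2006). Diffusions in random environment and ballistic behavior. *Ann. Inst. H. Poincaré Probab. Statist.* **42** 683–714.

[10] SHEN, L. (2003). On ballistic diffusions in random environment. *Ann. Inst. H. Poincaré Probab. Statist.* **39** 839–876.

[11] SZNITMAN, A.-S. and ZERNER, M. (1999). A law of large numbers for random walks in random environment. *Ann. Probab.* **27** 1851–1869.
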